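# A short proof that spatially coupled orthogonal AMP is information-theoretically optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi proved that Bayes-optimal orthogonal approximate message passing (OAMP), with spatially coupled right-orthogonally invariant matrices, reaches the minimizer of the replica-symmetric potential, and hence the Rényi information dimension limit. We give a short, self-contained proof of a stronger statement. The state evolution is monotone, by Jensen's inequality. One summation by parts against the running maximum of the error profile then gives threshold saturation with an explicit iteration bound. We also give a short proof that the state evolution describes the algorithm.

## 1. Introduction

### Previous results

Wu and Verdú [1] identified the Rényi information dimension as the limit of noiseless compressed sensing. Following Krzakala et al. [2], Donoho, Javanmard and Montanari [3] proved that AMP attains it with spatially coupled Gaussian matrices.

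The main theorem of Takeuchi [T, Theorem 4] extends this to OAMP with right-orthogonally invariant blocks. I know of no other proof of that theorem. The proof in [T]:

- approximates the state evolution by a standard coupled recursion, with errors controlled inductively in the bulk and at the boundary;
- imports a continuum threshold-saturation theorem [4];
- analyses the potential by Legendre duality and a classification of its critical points.

A companion result [T, Theorem 3] shows that the state evolution describes the algorithm and converges. It is proved through an auxiliary long-memory algorithm.

The simplest general proof of threshold saturation that I know is the shift argument of Yedla, Jian, Nguyen and Pfister [5], which remains in current use [6]. It needs a modified one-sided system, a coupled potential and a Hessian bound. It concerns only fixed points, so, as [T] remarks, it takes the limits in the wrong order for this theorem. Kudekar, Richardson and Urbanke [7] obtain a positive decoding speed by a longer construction of travelling waves.

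### What is new

1. The exact coupled state evolution is monotone (Section 3). This proves its convergence and gives a one-sided comparison that replaces the approximation argument.
2. A single inequality (Lemma 4) proves threshold saturation in finite time. It uses no continuum limit, modified system, coupled potential or second derivative.
3. The noiseless limit follows by comparing the potential with its value at zero (Section 5).

Sections 3–5 are the entire proof of the main theorem. They give more than [T]: the bound holds for the worst section, for every fixed ratio of coupling width to chain length, and without uniqueness of the minimizer. Section 6 treats the companion result without tracking covariances between iterations.

Several ingredients are known. The potential is that of [T, 4, 5]. Testing a recursion against spatial increments underlies [3, 5, 7], and the link between speed and potential gap appears in [7, 8, 9]. Monotonicity for uncoupled OAMP is due to Ma and Ping [10]. Section 6 uses Bolthausen's conditioning [11] in Lu's Gram–Schmidt form [12], which has been applied to other OAMP models in [13].

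## 2. Setting and results

### The model

Let $X$ have mean $0$ and variance $1$, and let $Z\sim N(0,1)$ be independent of it. Write $I(s)$ and $\operatorname{mmse}(s)$ for the mutual information and the minimum mean-square error of $X$ given $\sqrt s\,X+Z$. We use the standard facts [14, 15] that $\operatorname{mmse}$ is positive, continuous and nonincreasing, and that
$$2I(s)=\int_0^s\operatorname{mmse}.$$
Set $\operatorname{mmse}(s)=1$ for $s\le0$.

There are sections $0\le j<L$ and block rows $0\le i<L+W$, where $W<L$. Row $i$ sees the sections in $J_i=\{j:0\le i-j\le W\}$, with nonzero weights $\gamma_{ij}$. All other weights are zero. Section $x_j\in\mathbb R^{N_j}$ has i.i.d. entries distributed as $X$. Put
$$k_i=|J_i|,\qquad n_i=\sum_{j\in J_i}N_j,\qquad \pi_{ij}=N_j/n_i\quad(j\in J_i).$$
The measurements are
$$y_i=A_iz_i+\xi_i\in\mathbb R^{M_i},\qquad z_i=(\gamma_{ij}x_j)_{j\in J_i},$$
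with $M_i\le n_i$ and noise variance $\sigma^2>0$. Each $A_i$ is right-orthogonally invariant. As the dimensions grow proportionally, the spectral law of $A_i^{\mathsf T}A_i$ converges almost surely to a compactly supported law $\mu_i$ of mean $1$.

For $u\ge0$ define
$$\eta_i(u)=\int\frac{d\mu_i(\lambda)}{1+u\lambda},\qquad \rho_i(u)=\frac1{\eta_i(u)}\int\frac{\lambda\,d\mu_i(\lambda)}{1+u\lambda}.$$
Thus $u\rho_i=1/\eta_i-1$, and the R-transform is defined by $R_i(-u\eta_i(u))=\rho_i(u)$.

The number $\rho_i(u)$ is the mean of $\lambda$ under a reweighting of $\mu_i$. Passing to $u'>u$ multiplies the weights by $(1+u\lambda)/(1+u'\lambda)$, which decreases in $\lambda$. Hence $\rho_i$ is nonincreasing, and $0<\rho_i\le\rho_i(0)=1$. Since $u\eta_i(u)$ is strictly increasing, $R_i$ is nondecreasing.

### The state evolution

The state evolution of Bayes-optimal OAMP starts from $p_{-1,i}=0$ and $m_{0,j}=1$. For $t\ge0$,
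$$
\begin{aligned}
e_{t,i}&=\sum_{j\in J_i}\pi_{ij}\gamma_{ij}^2m_{t,j},&
\frac1{v_{t,i}}&=\frac1{e_{t,i}}-p_{t-1,i},\\
p_{t,i}&=\frac1{v_{t,i}\,\eta_i(v_{t,i}/\sigma^2)}-\frac1{v_{t,i}},&
s_{t,j}&=\sum_i\gamma_{ij}^2p_{t,i},\\
m_{t+1,j}&=\operatorname{mmse}(s_{t,j}).
\end{aligned}\tag{1}
$$
This is the recursion of [T, Section V]. In the notation used there,
$$A_i=\sqrt{k_i}\,\boldsymbol A[i],\quad v=\bar v_{\mathrm B\to\mathrm A}/k_i,\quad p=1/\bar v_{\mathrm A\to\mathrm B},\quad s=1/\bar v^{\rm suf}_{\mathrm A\to\mathrm B},\quad m=\bar v^{\rm post}_{\mathrm B}.$$
So $m_{t,j}$ is the asymptotic mean-square error in section $j$ after $t$ iterations.

### The main theorem

The *uniform case* is $N_j=N$, $M_i=\delta N$, and $\gamma_{ij}^2=1/w$ for $j\in J_i$, where $w=W+1$. We consider a sequence of such systems with $W\to\infty$, under the following hypothesis.

**(R)** There are a $C^1$ function $R$ on $(-\infty,0]$ and sets $\mathcal B$ of $o(W)$ exceptional rows such that, for each $z\le0$,
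$$\max_{i\notin\mathcal B}|R_i(z/k_i)-R(z)|\to0 .$$

In [T] this is assumed with $|\mathcal B|=2\lceil W/a_W\rceil$ and error $O(1/a_W)$, where $a_W\to\infty$, together with further conditions on $R$.

We always put the first and last rows in $\mathcal B$. Every other row has $k_i\ge2$, so $\mu_i$ has an atom at $0$ and $R_i$ is defined on all of $(-\infty,0]$. By (R), $R$ is nondecreasing and $0\le R\le R(0)=1$.

For $E\in[0,1]$ put
$$g(E)=\sigma^{-2}R(-E/\sigma^2),\qquad F(E)=2I(g(E))+\int_0^Eg-Eg(E).$$
Then $F(E)$ is twice the replica-symmetric potential $f_{\rm RS}(E,g(E))$ of [T], and
$$F'(E)=g'(E)\,\bigl(\operatorname{mmse}(g(E))-E\bigr).\tag2$$
Let $E_*$ be the largest global minimizer of $F$, and let $K=\max_{[0,1]}|g'|$.

**Theorem 1.** Consider the uniform case under (R).

(a) There are numbers $\varepsilon=\varepsilon_W\to0$ and a nondecreasing function $\Psi$, depending only on $R$, $\sigma$ and the law of $X$, such that $\Psi(0+)\le E_*$ and
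$$\max_jm_{t,j}\le\Psi\Bigl(\frac{KL}{wt}+2\varepsilon\Bigr)\qquad(t\ge1).$$
In particular, for every fixed ratio $\Delta=W/L>0$,
$$\limsup_{t\to\infty}\ \limsup_{W=\Delta L\to\infty}\ \max_jm_{t,j}\le E_*.\tag3$$

(b) Suppose that $zR(-z)\to\delta$ as $z\to\infty$, and that $X$ has information dimension $d_{\rm I}<\delta$. Then, as $\sigma\downarrow0$, we have $(E,g(E))\to(0,\infty)$ uniformly over the global minimizers $E$ of $F$.

Theorem 1 contains [T, Theorem 4]. That theorem asserts (3) for the average over $j$, after a further limit $\Delta\downarrow0$, when the minimizer is unique. Its noiseless assertion is (b); see the remark in Section 5.

We also recover the convergence assertion of [T, Theorem 3].

**Theorem 2.** For arbitrary weights and section sizes, recursion (1) is well defined. Each $p_{t,i}$ is nondecreasing in $t$, each $m_{t,j}$ is nonincreasing in $t$, and the recursion converges to a fixed point.

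## 3. Monotonicity

*Proof of Theorem 2.* For $s,u\ge0$,
$$\operatorname{mmse}(s+u)\le\frac{\operatorname{mmse}(s)}{1+u\operatorname{mmse}(s)}.\tag4$$
Indeed, an observation at signal-to-noise ratio $s+u$ is equivalent to two observations with independent noises, at ratios $s$ and $u$. Take the posterior mean given the first, and estimate its residual linearly from the second. The resulting error is the right side of (4).

Regard $e_i$ as a function of the previous vector $p\ge0$, and put $Q_i(p)=1/e_i(p)-p_i$. Then $1/v_{t,i}=Q_i(p_{t-1})$. We claim that $Q_i$ is nondecreasing in every coordinate.

Increasing a coordinate other than $p_i$ can only decrease $e_i$. Now increase $p_i$ by $u$. By (4), each number $a_j=\gamma_{ij}^2m_j$ is replaced by at most $a_j/(1+ua_j)$. By concavity, the new value of $e_i$ is at most
$$\sum_{j\in J_i}\pi_{ij}\frac{a_j}{1+ua_j}\le\frac{e_i}{1+ue_i}.$$
So $1/e_i$ increases by at least $u$, which proves the claim. In particular $Q_i(p)\ge Q_i(0)>0$, and (1) is well defined.

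Next, $p_{t,i}=\sigma^{-2}\rho_i(v_{t,i}/\sigma^2)$ is a nonincreasing function of $v_{t,i}$ with values in $(0,\sigma^{-2}]$. The map $p_{t-1}\mapsto p_t$ is therefore order-preserving, bounded and continuous. Since $p_0\ge0=p_{-1}$, its iterates increase to a fixed point. ∎

From now until Section 6 we are in the uniform case. Put $m_{t,j}=0$ for $j\notin[0,L-1]$, and define
$$E_{t,i}=\frac1w\sum_{j=i-W}^im_{t,j}\in[0,1]\qquad(i\in\mathbb Z).$$
On actual rows, $E_{t,i}=k_ie_{t,i}$. Moreover,
$$E_{t+1,i}\le E_{t,i},\qquad |E_{t,i}-E_{t,i-1}|\le\frac1w,\qquad\sum_iE_{0,i}=L.\tag5$$

Let $g_i(E)=\sigma^{-2}R_i(-E/(k_i\sigma^2))$ and
$$\varepsilon=\max_{i\notin\mathcal B}\,\sup_{[0,1]}|g_i-g|+\frac{|\mathcal B|}{w\sigma^2}.$$
The $g_i$ are monotone and $g$ is continuous. Applying (R) on a fine finite grid therefore shows that $\varepsilon\to0$.

**Lemma 3.** For all $t\ge0$ and $j\in\mathbb Z$,
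$$m_{t+1,j}\le\operatorname{mmse}\Bigl(\frac1w\sum_{i=j}^{j+W}g(E_{t,i})-\varepsilon\Bigr).$$

*Proof.* We may assume $0\le j<L$. Write $\eta=\eta_i(v_{t,i}/\sigma^2)$. By (1) and Theorem 2,
$$\frac1{v_{t,i}\eta}=\frac1{e_{t,i}}+p_{t,i}-p_{t-1,i}\ge\frac1{e_{t,i}}.$$
For $i\notin\mathcal B$ it follows that
$$p_{t,i}=\sigma^{-2}R_i(-v_{t,i}\eta/\sigma^2)\ge\sigma^{-2}R_i(-e_{t,i}/\sigma^2)=g_i(E_{t,i}).$$
For $i\in\mathcal B$ we have $p_{t,i}\ge0\ge g(E_{t,i})-\sigma^{-2}$. Average over $j\le i\le j+W$ and apply $\operatorname{mmse}$. ∎

## 4. Threshold saturation

Let $b_t=\max(E_*,\max_iE_{t,i})$. The next lemma says that while $b_t$ has excess potential, every iteration removes a proportional amount of total error.

**Lemma 4.** For all $t\ge0$,
$$F(b_t)-F(E_*)\le\frac Kw\sum_i(E_{t,i}-E_{t+1,i})+2\varepsilon.$$

*Proof.* Define the running maximum and the associated weights
$$u_i=\max\Bigl(E_*,\max_{i'\le i}E_{t,i'}\Bigr),\qquad\nu_i=g(u_{i-1})-g(u_i).$$
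The sequence $u_i$ rises from $E_*$ to $b_t$ in finitely many steps. By (5), each step is at most $1/w$, so $0\le\nu_i\le K/w$.

Whenever $\nu_i\ne0$, the maximum has just increased, so $E_{t,i}=u_i$. Hence
$$\sum_i\nu_iE_{t,i}=\sum_iu_i\int_{u_{i-1}}^{u_i}(-g')\ \ge\ -\int_{E_*}^{b_t}Eg'(E)\,dE.\tag6$$

Now put $S_j=\frac1w\sum_{i=j}^{j+W}g(u_i)$. This sequence falls from $g(E_*)$ to $g(b_t)$, with steps
$$S_{j-1}-S_j=\frac1w\sum_{i=j}^{j+W}\nu_i\le\frac1{w\sigma^2}\le\varepsilon.$$
Since $E_{t,i}\le u_i$, Lemma 3 gives $m_{t+1,j}\le\operatorname{mmse}(S_j-\varepsilon)$. This is at most $\operatorname{mmse}(s-2\varepsilon)$ for every $s\in[S_j,S_{j-1}]$. Exchanging the order of summation,
$$
\begin{aligned}
\sum_i\nu_iE_{t+1,i}&=\sum_jm_{t+1,j}(S_{j-1}-S_j)\\
&\le\int_{g(b_t)}^{g(E_*)}\operatorname{mmse}(s-2\varepsilon)\,ds\ \le\ \int_{g(b_t)}^{g(E_*)}\operatorname{mmse}(s)\,ds+2\varepsilon.
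\end{aligned}\tag7
$$
The last step uses $0\le\operatorname{mmse}\le1$.

Subtracting (7) from (6) and using (2) gives
$$\sum_i\nu_i(E_{t,i}-E_{t+1,i})\ge F(b_t)-F(E_*)-2\varepsilon.$$
The differences on the left are nonnegative, and $\nu_i\le K/w$. ∎

*Proof of Theorem 1(a).* For $\theta\ge0$ define the nondecreasing functions
$$\mathcal E(\theta)=\max\{E\in[0,1]:F(E)\le F(E_*)+\theta\},\qquad\Psi(\theta)=\operatorname{mmse}\bigl(g(\mathcal E(\theta))-\theta\bigr).$$

By (5), some $\tau<t$ satisfies $\sum_i(E_{\tau,i}-E_{\tau+1,i})\le L/t$. Lemma 4 then gives $b_\tau\le\mathcal E(\theta)$ for $\theta=KL/(wt)+2\varepsilon$. By Theorem 2 and Lemma 3,
$$m_{t,j}\le m_{\tau+1,j}\le\operatorname{mmse}(g(b_\tau)-\varepsilon)\le\Psi(\theta).$$

By compactness, $\mathcal E(\theta)\downarrow E_*$ as $\theta\downarrow0$. Hence $\Psi(0+)=\operatorname{mmse}(g(E_*))$. If this exceeded $E_*$, then $E_*<1$, and (2) would give $F'\le0$ just to the right of $E_*$. That is impossible for the largest global minimizer. So
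$$\Psi(0+)=\operatorname{mmse}(g(E_*))\le E_*.\tag8$$
∎

## 5. The noiseless limit

*Proof of Theorem 1(b).* Let $X_n=\lfloor nX\rfloor/n$. By the definition of information dimension, its entropy is $\operatorname{Ent}(X_n)=(d_{\rm I}+o(1))\ln n$.

Given $X_n$, the variance of $X$ is at most $n^{-2}$. The chain rule and the capacity bound for the Gaussian channel give
$$I(s)\le\operatorname{Ent}(X_n)+\tfrac12\ln(1+s/n^2).$$
Taking $s=\sigma^{-2}$ and $n=\lceil1/\sigma\rceil$, we obtain
$$F(0)=2I(\sigma^{-2})\le(d_{\rm I}+o(1))\ln\sigma^{-2}.$$

Fix $a\in(0,1]$. Since $I\ge0$ and $g$ is nonincreasing, every $E\ge a$ satisfies
$$F(E)\ge\int_0^a\bigl(g(u)-g(a)\bigr)du=\int_0^{a/\sigma^2}R(-z)\,dz-\frac a{\sigma^2}R\Bigl(-\frac a{\sigma^2}\Bigr).$$
Because $zR(-z)\to\delta$, the right side is $(\delta+o(1))\ln\sigma^{-2}$.

As $\delta>d_{\rm I}$, all global minimizers $E$ lie below $a$ once $\sigma$ is small. They also satisfy $g(E)\ge g(a)$, and $g(a)\to\delta/a$. Since $a$ is arbitrary, (b) follows. ∎

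This completes the proof of the main theorem.

**Remark (uniqueness).** In [T] the minimizer is said to be unique "as $\sigma^2\downarrow0$". The argument there (Appendix C) concludes that $(0,\infty)$ is the unique limiting optimizer, which is statement (b). The stronger reading, uniqueness for every sufficiently small $\sigma$, is false in general.

To see this, let $X=\sum_{k\ge1}\pm a_k$ with independent fair signs, where $a_k$ is proportional to $2^{-k^2}$. Then $X_n$ takes $O(2^{\sqrt{\log_2n}})$ values, so $d_{\rm I}=0$. Revealing all signs but the $k$th shows that $s\operatorname{mmse}(s)\ge\kappa$ at $s=a_k^{-2}$. Here $\kappa>0$ is the minimum mean-square error of a fair sign at signal-to-noise ratio $1$.

Take Gaussian blocks with $0<\delta<\kappa$. Then $R(z)=\delta/(\delta-z)$, so $Eg(E)<\delta$ for all $E$. By (8), $g(E_*)$ never equals any $a_k^{-2}$. But a minimizer that was unique for all small $\sigma$ would be continuous in $\sigma$. By (b), $g(E_*)$ would then take every large value, a contradiction.

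## 6. The state evolution describes the algorithm

Theorem 1, like [T, Theorem 4], is a statement about recursion (1). We now connect that recursion to the algorithm, for general weights, filters and denoisers. Here $L$ and $W$ are fixed, and all dimensions are proportional to $N\to\infty$.

### Statement

Write $A_i=U_i\Sigma_iV_i^{\mathsf T}$. We use the following setting.

- The $V_i$ are Haar distributed, and independent of each other and of all other data.
- The $x_j$ are initial segments of independent i.i.d. sequences.
- The $\xi_i$ are orthogonally invariant and independent of the other data, with $\|\xi_i\|^2/M_i\to\sigma^2$ almost surely.
- The denoisers $f_{t,j}:\mathbb R\to\mathbb R$ are Lipschitz and act entrywise.
- The filters are $B_{t,i}=V_i\Phi_{t,i}U_i^{\mathsf T}$, where $\Phi_{t,i}$ is rectangular diagonal and determined by $\Sigma_i$. They are normalized so that $D_{t,i}=\mathrm{Id}-\Phi_{t,i}\Sigma_i$ has trace zero. The operator norms of $\Phi_{t,i}$ and $D_{t,i}$ stay bounded almost surely.

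Let $[j]$ denote the block belonging to section $j$. OAMP starts from $\hat z_{0,i}=0$ and iterates
$$
\begin{aligned}
\tilde z_{t,i}&=\hat z_{t,i}+B_{t,i}(y_i-A_i\hat z_{t,i}),&
r_{t,j}&=s_{t,j}^{-1}\sum_i\gamma_{ij}p_{t,i}\,\tilde z_{t,i}[j],\\
\hat x_{t+1,j}&=f_{t,j}(r_{t,j}),&
\hat z_{t+1,i}&=\frac{(\gamma_{ij}\hat x_{t+1,j})_{j\in J_i}-c_{t,i}\tilde z_{t,i}}{1-c_{t,i}}.
\end{aligned}\tag9
$$
The scalars $e$ and $s$ are defined as in (1), and $v_{0,i}=e_{0,i}$. With $Y_{t,j}=X+Z/\sqrt{s_{t,j}}$, the others are
$$
\begin{aligned}
\frac1{p_{t,i}}&=\lim_{N\to\infty}\frac{v_{t,i}\|D_{t,i}\|_{\rm F}^2+\sigma^2\|\Phi_{t,i}\|_{\rm F}^2}{n_i},&
m_{t+1,j}&=\mathbb E\bigl(f_{t,j}(Y_{t,j})-X\bigr)^2,\\
c_{t,i}&=p_{t,i}\sum_{j\in J_i}\frac{\pi_{ij}\gamma_{ij}^2}{s_{t,j}}\,\mathbb Ef'_{t,j}(Y_{t,j}),&
v_{t+1,i}&=\frac{e_{t+1,i}-c_{t,i}^2/p_{t,i}}{(1-c_{t,i})^2}.
\end{aligned}\tag{10}
$$
This is the general state evolution of [T] in our normalization. We assume that it is defined: the limits are almost surely positive constants, and $c_{t,i}\ne1$.

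**Theorem 5.** For all $t\ge0$ and $j$, almost surely $\|\hat x_{t+1,j}-x_j\|^2/N_j\to m_{t+1,j}$, and the empirical law of the entries of $r_{t,j}$ converges weakly to the law of $Y_{t,j}$.

### A coupling lemma

For vectors, write $a\approx b$ if $\|a-b\|=o(\sqrt N)$. The *data* are all the random objects other than the $V_i$.

**Lemma 6.** Suppose a procedure makes, in a fixed order, $T$ queries $q\mapsto V_i^{\mathsf T}q$ and $T$ queries $q\mapsto V_iq$ for each $i$. Suppose each query vector is a measurable function of the data and the earlier answers.

Then, on an enlarged probability space, there are $n_i\times T$ standard Gaussian matrices $G_i,H_i$, independent of each other and of the data, with the following property. Almost surely, for queries of norm $O(\sqrt N)$:

- if $q$ is a query to $V_i^{\mathsf T}$ and $H_i^{\mathsf T}q=o(N)$, then $V_i^{\mathsf T}q\approx G_i\alpha$;
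- if $q$ is a query to $V_i$ and $G_i^{\mathsf T}q=o(N)$, then $V_iq\approx H_i\beta$.

The vectors $\alpha,\beta\in\mathbb R^T$ are random and depend on $N$, but they stay bounded.

*Proof.* For each $i$ we keep a list of pairs $(a_k,a_k')$, with the $a_k$ orthonormal and $a_k=V_ia_k'$. We maintain the following invariant: given everything revealed so far, the $V_i$ are independent, and each is uniform subject to its listed constraints. Drop the index $i$.

To answer $V^{\mathsf T}q$, use Gram–Schmidt to choose a unit vector $a$, orthogonal to the listed $a_k$, such that $q$ lies in the span of $a$ and the $a_k$. If $q$ is already in the span of the $a_k$, any measurable choice will do. Reveal $a'=V^{\mathsf T}a$ and append $(a,a')$ to the list. By invariance of Haar measure, $a'$ is conditionally uniform among unit vectors orthogonal to the earlier $a_k'$, and the invariant persists.

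Let $P$ be the projection onto the span of those earlier vectors; its rank $k_0$ is less than $2T$. Take fresh independent variables $\chi\sim\chi_{n-k_0}$ and $\mathsf g_0\sim N(0,\mathrm{Id}_n)$. Let the next column of $G$ be
$$\mathsf g=\chi a'+P\mathsf g_0.$$
It is standard Gaussian given the past, and hence independent of the past. The quantity
$$\|\mathsf g-\sqrt n\,a'\|^2=(\chi-\sqrt n)^2+\|P\mathsf g_0\|^2$$
has bounded second moment. By Borel–Cantelli, $\mathsf g\approx\sqrt n\,a'$ almost surely. Queries to $V$ are handled symmetrically and produce the columns of $H$.

Finally, $V^{\mathsf T}q=\sum_k(a_k^{\mathsf T}q)a_k'$, summed over the updated list. If pair $k$ came from a query to $V$, then $\sqrt n\,a_k\approx$ a column of $H$. So $a_k^{\mathsf T}q=o(\sqrt N)$ and the term is negligible. Otherwise $\sqrt n\,a_k'\approx$ a column of $G$, and its coefficient $a_k^{\mathsf T}q/\sqrt n$ is bounded. This proves the first assertion, and the second is symmetric. ∎

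### Proof of Theorem 5

**Error recursion.** Put $q_{t,i}=\hat z_{t,i}-z_i$ and $h_{t,i}=\tilde z_{t,i}-z_i$. By orthogonal invariance we may write $U_i^{\mathsf T}\xi_i=\hat\sigma_i\omega_i$, where $\omega_i$ is standard Gaussian and independent of $\Sigma_i$, and $\hat\sigma_i\to\sigma$ almost surely. Pad $\Phi_{t,i}$ with zero columns to make it square, pad $\omega_i$ with independent Gaussians, and include $\omega_i$ in the data. Then
$$h_{t,i}=V_i\bigl(D_{t,i}V_i^{\mathsf T}q_{t,i}+\hat\sigma_i\Phi_{t,i}\omega_i\bigr),\qquad r_{t,j}=x_j+s_{t,j}^{-1}\sum_i\gamma_{ij}p_{t,i}h_{t,i}[j].$$
So Lemma 6 applies to the first $T$ iterations, for any fixed $T$.

**Two laws of large numbers.** An average of $n$ conditionally independent centred variables with bounded fourth moments has fourth moment $O(n^{-2})$. It therefore tends to zero almost surely, whatever the dependence between different $N$. This gives two almost sure statements.

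(L1) Let $\tilde G=(G_i,\omega_i)$, and let $C$ be one of $\mathrm{Id},D,\Phi,D^2,D\Phi,\Phi^2$. Then
$$\tilde G^{\mathsf T}C\tilde G=\operatorname{tr}(C)\,\mathrm{Id}+o(N).$$
To see this, condition on $\Sigma_i$ and divide $C$ by $\max(1,\|C\|)$.

(L2) The empirical law of the rows of $\bigl(x_j,(H_i[j])_{i:\,j\in J_i}\bigr)$ converges, weakly and with second moments, to the law of $(X,(\mathsf h_i)_i)$. Here the $\mathsf h_i\sim N(0,\mathrm{Id}_T)$ are independent of each other and of $X$.

For (L2), condition on $x_j$ and apply the fourth-moment bound to a countable convergence-determining family of bounded continuous functions, and to the squared Gaussian entries. Then apply the strong law to $x_j$. By uniform integrability, the averages of all continuous functions of at most quadratic growth converge as well.

**Induction.** Fix an outcome for which all these statements hold. We prove that, for every $i$,
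$$\|q_{t,i}\|^2/n_i\to v_{t,i},\qquad H_i^{\mathsf T}q_{t,i}=o(N).\tag{11}$$
For $t=0$ we have $q_{0,i}=-z_i$, and (11) follows from (L2). Assume (11) at time $t$, and drop the index $t$.

*Linear step.* Lemma 6 gives $V_i^{\mathsf T}q_i\approx G_i\alpha_i$, and comparing norms gives $\|\alpha_i\|^2\to v_i$. The next query is
$$q_i'\approx D_iG_i\alpha_i+\sigma\Phi_i\omega_i.$$
By (L1) and $\operatorname{tr}D_i=0$, we have $G_i^{\mathsf T}q_i'=o(N)$ and $\|q_i'\|^2/n_i\to1/p_i$. A second use of Lemma 6 gives
$$h_i\approx H_i\beta_i,\qquad\|\beta_i\|^2\to1/p_i.$$

*Denoising step.* The $\beta_i$ are bounded, so it suffices to prove the required limits along every subsequence on which they all converge. Along such a subsequence we may replace them by their limits.

By (L2), the joint empirical law of $x_j$, $r_j$ and the $H_i[j]$ converges, with second moments, to that of $X$, $X+Z_j$ and the $\mathsf h_i$, where
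$$Z_j=s_j^{-1}\sum_i\gamma_{ij}p_i\,\beta_i^{\mathsf T}\mathsf h_i\sim N(0,1/s_j).$$
Since $f_j$ is Lipschitz, this proves both assertions of the theorem at time $t$.

It remains to prove (11) at time $t+1$. Gaussian integration by parts gives
$$\mathbb E\bigl[\mathsf h_i\,(f_j(X+Z_j)-X)\bigr]=\frac{\gamma_{ij}p_i}{s_j}\,\mathbb Ef_j'(X+Z_j)\;\beta_i.$$
Hence $\zeta_i=(\gamma_{ij}(\hat x_{t+1,j}-x_j))_{j\in J_i}$ satisfies
$$H_i^{\mathsf T}\zeta_i/n_i\to c_i\beta_i,\qquad\|\zeta_i\|^2/n_i\to e_{t+1,i}.$$
Also $H_i^{\mathsf T}h_i/n_i\to\beta_i$. Since $(1-c_i)q_{t+1,i}=\zeta_i-c_ih_i$, we get $H_i^{\mathsf T}q_{t+1,i}=o(N)$ and
$$(1-c_i)^2\,\frac{\|q_{t+1,i}\|^2}{n_i}\to e_{t+1,i}-\frac{2c_i^2}{p_i}+\frac{c_i^2}{p_i}.$$
By (10), this is (11) at time $t+1$. ∎

### The Bayes-optimal case

Put $u=v/\sigma^2$, and let $\eta$ be the average of $(1+u\lambda)^{-1}$ over the eigenvalues $\lambda$ of $A_i^{\mathsf T}A_i$. The normalized linear MMSE filter has diagonal entries
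$$\Phi=\frac{u\sqrt\lambda}{(1+u\lambda)(1-\eta)},\qquad D=\frac{(1+u\lambda)^{-1}-\eta}{1-\eta}.$$
These are bounded, and the average of $vD^2+\sigma^2\Phi^2$ is $v\eta/(1-\eta)$.

The posterior mean satisfies $f'(y)=s\operatorname{Var}(X\mid Y=y)$. Hence $c_{t,i}=p_{t,i}e_{t+1,i}$ and $1/v_{t+1,i}=1/e_{t+1,i}-p_{t,i}$. So (10) reduces to (1). When the posterior means are Lipschitz, as [T, Theorem 3] assumes, Theorem 1 therefore bounds the almost sure limiting error of the algorithm.

### Empirical coefficients

Algorithm 1 of [T] computes the scalars in (9) from finite traces, a consistent estimate of $m_{t+1,j}$, and the empirical mean of $f'_{t,j}(r_{t,j})$. If these scalars converge to the values in (10), the iterates change by only $o(\sqrt N)$, because every step is Lipschitz. The same holds if the linear MMSE filter uses the estimated $v$, since its entries above are continuous in $v$, uniformly in $\lambda$.

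The scalars do converge, by induction on $t$ and Theorem 5, provided each $f'_{t,j}$ is continuous almost everywhere. This standard condition [16, (A5)] is not stated in [T], and I do not treat empirical derivatives without it. It holds for every posterior mean, and it plays no role in Theorems 1, 2 and 5.

## References

[T] K. Takeuchi, Orthogonal approximate message-passing for spatially coupled linear models, arXiv:2210.06019.

[1] Y. Wu and S. Verdú, Rényi information dimension: fundamental limits of almost lossless analog compression, *IEEE Trans. Inf. Theory* 56 (2010).

[2] F. Krzakala, M. Mézard, F. Sausset, Y. F. Sun and L. Zdeborová, Statistical-physics-based reconstruction in compressed sensing, *Phys. Rev. X* 2 (2012).

[3] D. L. Donoho, A. Javanmard and A. Montanari, Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing, *IEEE Trans. Inf. Theory* 59 (2013).

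[4] K. Takeuchi, T. Tanaka and T. Kawabata, Performance improvement of iterative multiuser detection for large sparsely-spread CDMA systems by spatial coupling, *IEEE Trans. Inf. Theory* 61 (2015).

[5] A. Yedla, Y.-Y. Jian, P. S. Nguyen and H. D. Pfister, A simple proof of Maxwell saturation for coupled scalar recursions, *IEEE Trans. Inf. Theory* 60 (2014).

[6] K. Kasai, Spatially coupled MacKay–Neal codes achieve capacity on BMS channels at fixed degrees, arXiv:2609.15526.

[7] S. Kudekar, T. Richardson and R. Urbanke, Wave-like solutions of general one-dimensional spatially coupled systems, arXiv:1208.5273.

[8] V. Aref, L. Schmalen and S. ten Brink, On the convergence speed of spatially coupled LDPC ensembles, arXiv:1307.3780.

[9] R. El-Khatib and N. Macris, The velocity of the propagating wave for spatially coupled systems with applications to LDPC codes, arXiv:1701.04318.

[10] J. Ma and L. Ping, Orthogonal AMP, *IEEE Access* 5 (2017).

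[11] E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model, *Commun. Math. Phys.* 325 (2014).

[12] Y. M. Lu, Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles, arXiv:2101.07464.

[13] B. Çakmak, H. Yan, A. Fengler, G. Caire and L. Liu, An orthogonal approximate message passing framework for multiuser communications, arXiv:2606.26777.

[14] D. Guo, S. Shamai and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inf. Theory* 51 (2005).

[15] D. Guo, Y. Wu, S. Shamai and S. Verdú, Estimation in Gaussian noise: properties of the minimum mean-square error, *IEEE Trans. Inf. Theory* 57 (2011).

[16] O. Y. Feng, R. Venkataramanan, C. Rush and R. J. Samworth, A unifying tutorial on approximate message passing, arXiv:2105.02180.
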